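\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Ma}{\mathfrak{M}_{n,m}}
\newcommand{\Pm}{\mathcal{P}_m}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Zeta integrals]{Zeta integrals on rectangular matrices:
a short proof of the functional equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the Fourier transform formula for the zeta
distribution $\det(x'x)^{(\al-n)/2}$ on real $n\times m$ matrices, for all
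$n\ge m$ and all complex $\al$. The analytic continuation and the functional
equation are obtained together, by applying the one-dimensional formula to
the $m$ diagonal entries in turn. All integrals converge absolutely, and there
is only one complex parameter. The proof needs no Bessel functions, no
Bernstein identity, no composite power functions, and no integration over the
cone of positive definite matrices. An appendix contains a short derivation
of Rubin's formula for the radial part of the Cayley--Laplace operator.
\end{abstract}

\maketitle

\centerline{Contents}
\smallskip

1. Introduction.

2. Preliminaries.

3. Radial functions and Gaussians.

4. Zeta integrals.

5. Appendix: the Cayley--Laplace operator.

\section{Introduction}

The Fourier transform of a power of the Euclidean norm is again such a power.
Riesz potentials and Radon transforms on the space $\Ma$ of real $n\times m$
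matrices, $n\ge m$, rest on an analogue of this fact in which the norm is
replaced by the volume $|x|_m=\det(x'x)^{1/2}$. For a Schwartz function $f$ on
$\Ma$, put
\[
\Z(f,\lambda)=\int_{\Ma}f(x)\,|x|_m^{\lambda}\,dx,\qquad
(\F f)(y)=\int_{\Ma}e^{i\tr(y'x)}f(x)\,dx,
\]
and let $\Gamma_m(a)=\pi^{m(m-1)/4}\prod_{j=0}^{m-1}\Gamma(a-j/2)$. The
analogue in question is the functional equation
\begin{equation}\label{fe}
\frac{\Z(f,\al-n)}{\Gamma_m(\al/2)}
=\pi^{-nm/2}\,2^{m(\al-n)}\,\frac{\Z(\F f,-\al)}{\Gamma_m((n-\al)/2)},
\end{equation}
which is the main theorem of Rubin's paper \cite[Theorem 4.3]{Ru1}. The
integral on the left converges for $\re\al>m-1$, and the one on the right for
$\re\al<n-m+1$. If $n\le 2m-2$, these half-planes are disjoint. The whole
difficulty is to get from one to the other.

The formula has several proofs. For square matrices it goes back to Stein
\cite{St1} (the complex case), Gelbart \cite{Ge}, and Ra\"{\i}s \cite{Ra}. Faraut and
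Kor\'anyi \cite[Chapter XVI]{FK}, Clerc \cite{Cl}, and Rubin \cite{Ru1} cross
the gap with $K$-Bessel functions of matrix argument and a Bernstein identity.
In \cite{Ru1} that identity is derived from the radial part of the
Cayley--Laplace operator, which is computed with $J$-Bessel functions.

The simplest earlier proof known to us is due to Khekalo \cite{Kh}. It is
reproduced by Ournycheva and Rubin in \cite[Lemma 4.3]{OR2}; see also
\cite[Section 2.4]{Ru2}. There $\al$ is replaced by a vector in $\C^m$, so that
the two domains of convergence meet, and Parseval's equality for Gaussians is
integrated over the cone of positive definite matrices. This gives an
$m$-parameter identity containing (\ref{fe}). It requires the composite power
functions of the cone, their behavior under inversion, and Gindikin's gamma
integral. It also requires a separate continuation theorem in $m$ complex
variables, whose proof \cite[Lemma 3.1]{OR1} uses the Jacobian of triangular
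coordinates, the representation of even smooth functions as functions of
squares, the regularization of one-dimensional powers, and Hartogs' theorem.

Our proof uses none of these tools. Write $x=(u,t,l)$, where $u$, $t$, and $l$
are the entries above, on, and below the diagonal. Let $\rho_a(t)$ be the
normalized power $|t|^{a-1}$ on the line, and let $\hat f(y)=(\F f)(2\pi y)$.
The one-dimensional formula $\hat\rho_a=\rho_{1-a}$ shows that
\begin{alignat}{2}
&\iint f(u,t,0)\prod_{j=1}^m\rho_{\al-j+1}(t_j)\,du\,dt,
&\qquad&\re\al>m-1,\label{up}\\
&\iint \hat f(0,t,l)\prod_{j=1}^m\rho_{j-\al}(t_j)\,dt\,dl,
&&\re\al<1,\label{low}
\end{alignat}
are restrictions of one entire function. Both are integrals against
\emph{measures}. For $O(n)$-invariant $f$ they are therefore determined by
their values on Gaussians, by the Stone--Weierstrass theorem. Evaluating on a
Gaussian identifies them, up to a common factor, with the two sides of
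(\ref{fe}). This is the entire argument, and it is the same for all $n\ge m$.

The ingredients have a history. For square matrices, integrating over the
entries above the diagonal is the device by which Godement and Jacquet
\cite{GJ} reduce the functional equation for principal series to Tate's
one-dimensional equation; this is the closest idea to ours. The integral
(\ref{up}) is the one used for analytic continuation in
\cite[Lemma 4.2]{Ru1} and \cite{OR1}. Testing radial identities on Gaussians is
also a standard technique; see, e.g., \cite[Proposition 4.1]{RS}. The step we
have not found in the literature is the use of (\ref{low}) for $n>m$. That
integral runs over trapezoidal matrices and is not a mirror image of
(\ref{up}), but to recognize it one needs to know only that it is given by a
measure.

Sections 2 and 3 prove the standard facts we use, including the
one-dimensional formula. Section 4 proves (\ref{fe}). The Appendix is not
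needed for (\ref{fe}). It recovers the Bernstein identity and the other
principal result of \cite{Ru1}, the formula for the radial part of the
Cayley--Laplace operator.

\section{Preliminaries}

\subsection{Matrix spaces}
Throughout, $n\ge m\ge1$. We give $\Ma$ the inner product $\tr(y'x)$, where
$y'$ is the transpose of $y$. Euclidean norms are written $\|\cdot\|$, the set
of positive definite $m\times m$ matrices is $\Pm$, and $|s|=|\det s|$. On any
Euclidean space, $\Sch$ is the Schwartz class and
$\hat\varphi(y)=\int e^{2\pi i\,y\cdot x}\varphi(x)\,dx$. A complex Radon
measure $\mu$ is \emph{tempered} if $\int(1+\|x\|)^{-N}d|\mu|<\infty$ for some
$N$.

We split $x\in\Ma$ as $x=(u,t,l)$, where
\[
u=(x_{i,j})_{i<j},\qquad t=(x_{1,1},\dots,x_{m,m}),\qquad l=(x_{i,j})_{i>j}.
\]
For $f\in\Sch(\Ma)$ define $Uf\in\Sch(\R^m)$ by
$(Uf)(t)=\int f(u,t,0)\,du$. Then
\begin{equation}\label{slice}
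\widehat{Uf}(t)=\int\hat f(0,t,l)\,dl.
\end{equation}
Indeed, $l\mapsto\hat f(0,t,l)$ is the Fourier transform of the Schwartz
function $w\mapsto\iint e^{2\pi i\,t\cdot\tau}f(u,\tau,w)\,du\,d\tau$, so its
integral is the value of that function at $w=0$.

\subsection{Power functions on the line}
For $\re a>0$ put
\[
\gamma(a)=\pi^{-a/2}\Gamma(a/2),\qquad \rho_a(t)=|t|^{a-1}/\gamma(a).
\]
Euler's integral gives
\begin{equation}\label{euler}
\int_\R\rho_a(t)\,e^{-\pi v^2t^2}\,dt=|v|^{-a},\qquad v\in\R\setminus\{0\}.
\end{equation}
The next lemma and its proof are classical; cf.\ \cite[Chapter III, \S3]{St2}.

\begin{lemma}\label{one}
If $\varphi\in\Sch(\R)$ and $0<\re a<1$, then
$\int\rho_a\,\varphi=\int\rho_{1-a}\,\hat\varphi$.
\end{lemma}

\begin{proof}
Integrate Parseval's equality
\[
\int_\R\varphi(t)\,e^{-\pi v^2t^2}\,dt
=|v|^{-1}\int_\R\hat\varphi(t)\,e^{-\pi t^2/v^2}\,dt
\]
against $|v|^{-a}dv$, replacing $v$ by $1/v$ on the right. By (\ref{euler}),
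both double integrals converge absolutely, and we get
$\gamma(1-a)\int\varphi(t)|t|^{a-1}dt=\gamma(a)\int\hat\varphi(t)|t|^{-a}dt$.
\end{proof}

Used $m$ times, this lemma joins two distant half-planes by a chain of strips.

\begin{lemma}\label{chain}
For $\Phi\in\Sch(\R^m)$ there is an entire function of $\al$ which equals
\begin{alignat*}{2}
&\int_{\R^m}\Phi(t)\prod_{j=1}^m\rho_{\al-j+1}(t_j)\,dt
&\qquad&\text{for }\re\al>m-1,\\
&\int_{\R^m}\hat\Phi(t)\prod_{j=1}^m\rho_{j-\al}(t_j)\,dt
&&\text{for }\re\al<1.
\end{alignat*}
\end{lemma}

\begin{proof}
For $0\le k\le m$, let $\Phi_k$ be the Fourier transform of $\Phi$ in the
variables $t_{k+1},\dots,t_m$, and set
\[
J_k(\al)=\int_{\R^m}\Phi_k(t)\prod_{j\le k}\rho_{\al-j+1}(t_j)
\prod_{j>k}\rho_{j-\al}(t_j)\,dt.
\]
The integrals in the statement are $J_m$ and $J_0$. Each $J_k$ converges
absolutely and is holomorphic for $k-1<\re\al<k+1$, where the lower bound is
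dropped if $k=0$ and the upper bound if $k=m$. These domains cover $\C$, and
only consecutive ones meet. On the overlap $k-1<\re\al<k$ we have
$J_k=J_{k-1}$, by Lemma \ref{one} in the variable $t_k$ with $a=\al-k+1$.
\end{proof}

\section{Radial functions and Gaussians}

We say that $f$ is \emph{radial} if $f(\theta x)=f(x)$ for all
$\theta\in O(n)$. The basic examples are the Gaussians
\begin{equation}\label{gauss}
e_s(x)=\exp(-\pi\tr(s\,x'x)),\qquad
\hat e_s=|s|^{-n/2}\,e_{s^{-1}},\qquad s\in\Pm.
\end{equation}
We write $e_I$ when $s$ is the identity matrix. If $s=bb'$, then
$e_s(x)=e_I(xb)$.

\begin{lemma}\label{uniq}
Two tempered measures on $\Ma$ that agree on all $e_s$, $s\in\Pm$, agree on all
radial Schwartz functions.
\end{lemma}

\begin{proof}
Since $e_{s_1}e_{s_2}=e_{s_1+s_2}$, the Gaussians span an algebra
$\mathcal A$. It is closed under conjugation and has no common zero. It
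separates $O(n)$-orbits, because the Gram matrix $x'x$ determines the orbit of
$x$. By the Stone--Weierstrass theorem on the orbit space, $\mathcal A$ is
uniformly dense in the continuous radial functions vanishing at infinity.

Let $\mu$ be the difference of the two measures. The finite measure $e_I\mu$
annihilates $\mathcal A$. Hence it annihilates $f/e_I$ for every continuous
radial $f$ of compact support, that is, $\int f\,d\mu=0$. Radial cut-offs and
dominated convergence extend this to radial $f\in\Sch$.
\end{proof}

\section{Zeta integrals}

\subsection{The Gaussian example}
The following computation is familiar from the moments of Wishart determinants;
cf.\ \cite[Section 3.2]{Mu}.

\begin{lemma}\label{ex}
For $\re\al>m-1$, the measure $|x|_m^{\al-n}dx$ is tempered, and
\begin{equation}\label{zg}
\Z(e_s,\al-n)=c(\al)\,|s|^{-\al/2},\qquad
c(\al)=\pi^{m(n-\al)/2}\,\frac{\Gamma_m(\al/2)}{\Gamma_m(n/2)}.
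\end{equation}
\end{lemma}

\begin{proof}
The substitution $x\mapsto xs^{-1/2}$ reduces (\ref{zg}) to $s=I$. We have
$|x|_m=h_1\cdots h_m$, where $h_j$ is the distance from the $j$th column to the
span of the preceding ones. Integrate over the columns, starting with the
last. The component of the $j$th column in that span contributes $1$, and the
orthogonal component contributes
\[
\int_{\R^{n-j+1}}\|z\|^{\al-n}e^{-\pi\|z\|^2}\,dz
=\frac{\gamma(\al-j+1)}{\gamma(n-j+1)}.
\]
The product of these factors is $c(\al)$. The same computation for $\re\al$
shows absolute convergence. Thus $|x|_m^{\re\al-n}$ is locally integrable;
being homogeneous, it defines a tempered measure.
\end{proof}

In particular, for every $f\in\Sch(\Ma)$ the integral $\Z(f,\al-n)$ converges
absolutely and is holomorphic for $\re\al>m-1$.

\subsection{The functional equation}

\begin{theorem}\label{main}
Let $n\ge m\ge1$ and $f\in\Sch(\Ma)$. The two sides of {\rm(\ref{fe})}, defined
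for $\re\al>m-1$ and for $\re\al<n-m+1$ respectively, extend to the same entire
function of $\al$.
\end{theorem}

\begin{proof}
Averaging $f$ over $O(n)$ commutes with the Fourier transform and changes
neither zeta integral, so we may assume that $f$ is radial. Let $A_\al(f)$ be
the entire function given by Lemma \ref{chain} for $\Phi=Uf$. It equals
(\ref{up}) for $\re\al>m-1$. By (\ref{slice}), it equals (\ref{low}) for
$\re\al<1$.

We first evaluate it on a Gaussian. Write $s=bb'$, where $b$ is upper
triangular with positive diagonal entries $b_1,\dots,b_m$. Then
$(u,t,0)\,b=(\tilde u,(b_jt_j)_j,0)$. For fixed $t$, the map
$u\mapsto\tilde u$ is affine and triangular, with Jacobian
$\prod_j b_j^{\,j-1}$, because $u$ has $j-1$ entries in column $j$. Hence
\[
(Ue_s)(t)=\prod_{j=1}^m b_j^{\,1-j}\,e^{-\pi b_j^2t_j^2},
\]
and (\ref{euler}) gives
\begin{equation}\label{ag}
A_\al(e_s)=\prod_{j=1}^m b_j^{\,1-j}\,b_j^{-(\al-j+1)}=|s|^{-\al/2}
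\end{equation}
for $\re\al>m-1$. Both sides are entire, so (\ref{ag}) holds for all $\al$.

Let $\re\al>m-1$. By (\ref{up}), $A_\al(f)$ is the integral of $f$ against a
tempered measure. So is $\Z(f,\al-n)/c(\al)$. By (\ref{zg}) and (\ref{ag}), the
two measures agree on all Gaussians, and Lemma \ref{uniq} yields
\begin{equation}\label{right}
A_\al(f)=\Z(f,\al-n)/c(\al).
\end{equation}

Let $\re\al<1$. By (\ref{low}), $A_\al(f)$ is the integral of $\hat f$ against
a tempered measure. So is $\Z(\hat f,-\al)/c(n-\al)$, since $\re(n-\al)>m-1$.
By (\ref{gauss}), (\ref{zg}), and (\ref{ag}),
\[
\Z(\hat e_s,-\al)/c(n-\al)=|s|^{-n/2}\,|s|^{(n-\al)/2}=A_\al(e_s).
\]
Up to nonzero factors, the functions $\hat e_s$ run through all Gaussians. As
$\hat f$ is radial, Lemma \ref{uniq} yields
\begin{equation}\label{left}
A_\al(f)=\Z(\hat f,-\al)/c(n-\al).
\end{equation}
By the identity theorem, (\ref{left}) holds throughout $\re\al<n-m+1$.

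Finally, $\Z(\hat f,-\al)=(2\pi)^{m(\al-n)}\Z(\F f,-\al)$. Inserting the value
of $c$ in (\ref{right}) and (\ref{left}), we find that each side of (\ref{fe})
is a restriction of the entire function
$\pi^{m(n-\al)/2}A_\al(f)/\Gamma_m(n/2)$.
\end{proof}

\begin{remark}
The integrals $J_k$ in Lemma \ref{chain} are continuous in $\Phi\in\Sch(\R^m)$.
So, for each $\al\in\C$, (\ref{fe}) is an identity between tempered
distributions. The theorem also shows that the poles of $\Z(f,\al-n)$, counted
with multiplicity, are among those of $\Gamma_m(\al/2)$. By (\ref{zg}), all of
them occur for $f=e_I$.
\end{remark}

\section{Appendix: the Cayley--Laplace operator}

Let $\Delta=\det(\partial'\partial)$, where
$\partial=(\partial/\partial x_{i,j})$. The Bernstein identity, an input to the
proofs in \cite{FK} and \cite{Ru1}, now follows from (\ref{fe}) in the usual
way. Algebraic proofs of identities of this kind are given in \cite{CSS}.

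\begin{corollary}
On matrices of rank $m$, for all $\lambda\in\C$,
\[
\Delta|x|_m^\lambda=B(\lambda)\,|x|_m^{\lambda-2},\qquad
B(\lambda)=\prod_{j=0}^{m-1}(\lambda+j)(\lambda+n-2-j).
\]
\end{corollary}

\begin{proof}
Write (\ref{fe}) as $\Z(f,\lambda)=K(\lambda)\,\Z(\F f,-\lambda-n)$, where
\[
K(\lambda)=\pi^{-nm/2}\,2^{m\lambda}\,
\Gamma_m((\lambda+n)/2)/\Gamma_m(-\lambda/2).
\]
We have $\F\Delta f=(-1)^m|y|_m^2\,\F f$ and
$K(\lambda)=(-1)^mB(\lambda)K(\lambda-2)$. Hence
$\Z(\Delta f,\lambda)=B(\lambda)\Z(f,\lambda-2)$. Take $f$ compactly supported
in the set of matrices of rank $m$, and integrate by parts.
\end{proof}

The radial part of $\Delta$ can also be found by testing on a Gaussian. For
functions of $r\in\Pm$, put
$D_{i,j}=\frac12(1+\delta_{ij})\,\partial/\partial r_{i,j}$ and
$D=\det(D_{i,j})$. Let $(a)_k=a(a+1)\cdots(a+k-1)$. We use G{\aa}rding's
identity \cite{Ga},
\begin{equation}\label{gar}
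D|r|^\nu=2^{-m}(2\nu)_m\,|r|^{\nu-1}.
\end{equation}
To check it, apply $D$ to $|r|^{-N/2}=\int_{\mathfrak M_{N,m}}e_r(x)\,dx$,
$N\ge m$. This multiplies the integrand by $(-\pi)^m|x|_m^2$, so (\ref{zg}) with
$n=N$, $\al=N+2$ gives (\ref{gar}) for $\nu=-N/2$. After division by $|r|^\nu$,
both sides are polynomials in $\nu$, and (\ref{gar}) follows for all $\nu$.

\begin{theorem}[{\cite[Theorem 3.1]{Ru1}}]
Let $f(x)=f_0(x'x)$ with $f_0\in C^{2m}(\Pm)$, and let $\nu=(n-m+1)/2$. At every
matrix $x$ of rank $m$,
\begin{equation}\label{rad}
(\Delta f)(x)=(Lf_0)(x'x),\qquad L=4^m\,|r|^{1-\nu}D\,|r|^{\nu}D.
\end{equation}
\end{theorem}

\begin{proof}
For fixed $x$, the difference of the two sides is a polynomial in the
$D_{i,j}$, applied to $f_0$ at $r=x'x$. This polynomial vanishes if it
annihilates $e^{-\tr(sr)}$ for all $s\in\Pm$. The substitution $x\mapsto xb$,
$r\mapsto b'rb$, with $b$ invertible, multiplies each of $\Delta$, $D$, and $L$
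by $|b|^2$. So it suffices to treat $f_0(r)=e^{-\tr(r)/2}$. Below, $S$ runs over
the subsets of $\{1,\dots,m\}$ and $k=\#S$. We write $r_S$ for the principal
submatrix indexed by $S$; the empty determinant is $1$.

Let $z\in\Ma$ have independent standard normal entries. Differentiating
$f(x)=\E\,e^{i\tr(z'x)}$ and shifting $z$ to $z+ix$, we get
\[
(\Delta f)(x)=(-1)^mf(x)\,\E\det\big((z+ix)'(z+ix)\big).
\]
The determinant is the bilinear square of the exterior product of the columns
of $z+ix$. That product is $\sum_S i^{m-k}w_S$, where $w_S$ is formed from the
columns of $z$ with indices in $S$ and the remaining columns of $x$. A cross
term $w_S\cdot w_T$, $S\ne T$, is linear in some column of $z$, so it has mean
zero. Taking successive heights as in Lemma \ref{ex}, we find
\[
\E\|w_S\|^2=(n-m+k)\cdots(n-m+1)\,|r_{S^c}|=(2\nu)_k\,|r_{S^c}|.
\]
(Compare the mean of a noncentral Wishart determinant \cite{Sa}.) Thus
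\begin{equation}\label{sum}
(\Delta f)(x)=f(x)\sum_S(-1)^k(2\nu)_k\,|r_{S^c}|.
\end{equation}

On the other side, $Df_0=(-\frac12)^mf_0$, and
\[
D(|r|^\nu f_0)=f_0\,\det\big(D_{i,j}-\tfrac12\delta_{ij}\big)|r|^\nu
=f_0\sum_S\big(-\tfrac12\big)^{m-k}D_S|r|^\nu,
\]
where $D_S=\det(D_{i,j})_{i,j\in S}$. By Schur's formula,
$|r|=|r_{S^c}|\,|r_S-q|$, where $q$ does not depend on $r_S$ and $r_S-q$ is
positive definite. Hence (\ref{gar}), in size $k$, gives
$D_S|r|^\nu=2^{-k}(2\nu)_k\,|r|^{\nu-1}|r_{S^c}|$. Substituting, we see that
$(Lf_0)(r)$ equals the right-hand side of (\ref{sum}).
\end{proof}

\end{document}
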